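\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Short Proof of Dimension Reduction\\ for Generalized ASD Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
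\maketitle

\begin{abstract}
We give a short proof of the dimension reduction theorem of Galt and Ma for generalized anti-self-dual instantons over a product $Y\times X$. It consists of a Chern--Weil identity, a choice of gauge on the universal cover of $Y$, and one integration by parts. The original statement needs two corrections, as we show by counterexamples: a flat twist can change the topology of the bundle, and an irreducible instanton can be reducible on the fibres. Under the original hypotheses we prove the corrected statement, which is the original one whenever neither phenomenon occurs. The method also describes the whole moduli space and its Zariski tangent spaces, for all stabilizers.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}

Gauge theory in higher dimensions, as developed by Donaldson--Thomas \cite{DT98} and Tian \cite{T00}, attaches an anti-self-duality equation to a closed form of codimension four. Special cases include the equations for Hermitian Yang--Mills connections and for $G_2$- and $\mathrm{Spin}(7)$-instantons. Few of the resulting moduli spaces are known explicitly.

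Over a product $Y\times X$, one obtains solutions by pulling back instantons from $X$ and twisting them by flat connections on $Y$. Galt--Ma \cite{GM} found a topological condition on the bundle under which all solutions arise in this way. The purpose of this paper is to give a short, self-contained proof of their description of the moduli space, and to determine exactly when it holds as stated.

\subsection{Main Results}

Let $Y$ and $X$ be closed, connected, oriented Riemannian manifolds with $\dim X\geq4$, and let $M=Y\times X$ have dimension $n$. A form $\eta$ of codimension four acts on $2$-forms by the symmetric operator $\Q_\eta\omega=\star(\eta\wedge\omega)$. Throughout the paper we fix a parallel $(n-4)$-form
\[
\theta=\vol_Y\wedge\beta+\alpha,
\]
where $\beta$ is a form on $X$ and every term of $\alpha$ has degree less than $\dim Y$ along $Y$. We assume that $\Q_\theta$ and $\Q_\beta$ both have least eigenvalue $-1$. In the language of \cite{GM}, $\theta$ is admissible and compatible with the product. The splitting of $TM$ is parallel, so $\alpha$ is parallel and hence closed.

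Let $P\to M$ be a principal $SU(r)$-bundle. A connection $A$ on $P$ is a \emph{$\theta$-instanton} if $(1+\Q_\theta)F_A=0$. It is \emph{irreducible} if its stabilizer is the center $\Z/r$. Fix $y_0\in Y$, and put
\[
\Gamma=\pi_1(Y,y_0),\qquad P_X=P|_{\{y_0\}\times X},\qquad \G_X=\mathrm{Aut}(P_X).
\]
The moduli spaces of $\theta$-instantons on $P$ and of $\beta$-instantons on $P_X$, with the $C^\infty$-topology, are denoted by $\M_\theta(M,P)$ and $\N_\beta(X,P_X)$. An asterisk marks their irreducible parts. The Zariski tangent space at $[A]$ is $\ker\big((1+\Q_\theta)d_A\big)/\im d_A$. As in \cite{GM}, an \emph{isomorphism} of moduli spaces is a homeomorphism whose differential identifies the Zariski tangent spaces.

\begin{dfn}[\cite{GM}]
The bundle $P$ is \emph{$\alpha$-null} if $\langle c_2(P)\smile[\alpha],[M]\rangle=0$.
\end{dfn}

Let $\tilde Y$ be the universal cover of $Y$. A homomorphism $\rho:\Gamma\to\G_X$ determines an $SU(r)$-bundle over $M$,
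\begin{equation}\label{e:twist}
P_\rho=(\tilde Y\times P_X)/\Gamma,\qquad \gamma\cdot(y,p)=(\gamma y,\rho(\gamma)p).
\end{equation}
If $\rho$ takes values in the stabilizer of a connection $B$ on $P_X$, the pull-back of $B$ to $\tilde Y\times X$ descends to a connection $B_\rho$ on $P_\rho$. In particular, $B_\zeta$ is defined for every $B$ and every $\zeta\in H^1(Y;\Z/r)=\Hom(\Gamma,\Z/r)$. It is the twist of the pull-back of $B$ by a flat line bundle.

The main theorem of \cite[\S1.2]{GM} asserts that, if $P$ is $\alpha$-null and $\M^*_\theta(M,P)\neq\varnothing$, then twisting gives an isomorphism
\begin{equation}\label{e:GM}
H^1(Y;\Z/r)\times\N^*_\beta(X,P_X)\longrightarrow\M^*_\theta(M,P),\qquad(\zeta,[B])\longmapsto[B_\zeta].
\end{equation}
(There $\zeta$ is measured from a reference twist, which only translates the first factor.) In this generality the assertion is false. Its proof in \cite[\S4.2]{GM} uses the following two claims.
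\begin{enumerate}
\item[(T)] $P_\zeta\cong P$ for every $\zeta\in H^1(Y;\Z/r)$.
\item[(I)] Every irreducible $\theta$-instanton on $P$ has irreducible restriction to $P_X$.
\end{enumerate}
Each can fail, and in Examples \ref{x:I} and \ref{x:T} the two sides of \eqref{e:GM} are not even homeomorphic. We therefore set
\begin{align*}
H_P&=\{\zeta\in H^1(Y;\Z/r):P_\zeta\cong P\},\\
\M^\circ_\theta(M,P)&=\{[A]\in\M_\theta(M,P):A|_{P_X}\text{ is irreducible}\}.
\end{align*}
The dimension reduction theorem then holds with no additional hypothesis.

\begin{thm}\label{t:main}
Let $P$ be $\alpha$-null. Then $\M^\circ_\theta(M,P)$ is an open and closed subset of $\M^*_\theta(M,P)$, and
\[
\Theta:H_P\times\N^*_\beta(X,P_X)\longrightarrow\M^\circ_\theta(M,P),\qquad(\zeta,[B])\longmapsto[B_\zeta],
\]
is an isomorphism. If $\M^*_\theta(M,P)\neq\varnothing$, then \eqref{e:GM} is a well-defined isomorphism if and only if \textup{(T)} and \textup{(I)} hold.
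\end{thm}

The instantons outside $\M^\circ_\theta(M,P)$ can be described as well. Let $\mathcal R_P$ be the set of pairs $(B,\rho)$, where $B$ is a $\beta$-instanton on $P_X$ and $\rho:\Gamma\to\Stab(B)$ is a homomorphism with $P_\rho\cong P$. We give it the topology of $C^\infty$-convergence of $B$ and of each $\rho(\gamma)$. The group $\G_X$ acts by $g\cdot(B,\rho)=(g\cdot B,g\rho g^{-1})$.

\begin{thm}\label{t:all}
Let $P$ be $\alpha$-null. Then $(B,\rho)\mapsto[B_\rho]$ induces a homeomorphism
\[
\mathcal R_P/\G_X\longrightarrow\M_\theta(M,P).
\]
The stabilizer of $B_\rho$ is the centralizer of $\rho(\Gamma)$ in $\Stab(B)$. The Zariski tangent space at $[B_\rho]$ is
\[
H^1(Y;\mathfrak s_\rho)\oplus\big(T_{[B]}\N_\beta(X,P_X)\big)^{\rho(\Gamma)},
\]
where $\mathfrak s_\rho$ is the local system given by the adjoint action of $\rho$ on the Lie algebra $\mathfrak s$ of $\Stab(B)$.
\end{thm}

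The correction already matters for the product $G_2$- and $\mathrm{Spin}(7)$-manifolds $T^3\times K3$ and $T^4\times K3$.

\begin{prop}\label{p:torus}
Let $Y=T^m$ with $m\geq1$, let $X$ be a K3 surface or a $4$-torus, and let $\beta=1$. Suppose that $r\geq2$, that $P$ is $\alpha$-null, and that $\M^*_\theta(M,P)\neq\varnothing$. Then \eqref{e:GM} is a well-defined isomorphism if and only if $r\geq3$ or $c_2(P_X)$ is even.
\end{prop}

The closest earlier work is \cite{GM}. We use none of its results, but the $\alpha$-null condition, the connections $B_\rho$ and the statement of Proposition \ref{p:gauge} come from that paper. So does the idea of comparing energies and expanding the comparison in a small parameter. An energy comparison for pull-back bundles over associative fibrations appears earlier in S\'a Earp \cite{S14}. Our choice of gauge is the classical temporal gauge with $\tilde Y$ in place of the time axis; for $Y=S^1$ it corresponds to the broken gauges of Wang \cite{W20}. The integration by parts is the usual one for harmonic forms on a product, and related arguments for the linearized $G_2$-instanton equation occur in Walpuski \cite{W13}.

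The simplification has two sources. First, we replace $\theta$ by $\vol_Y\wedge\beta$ at the outset, so that one identity reduces both the equation and its linearization. Second, we fix the gauge globally on $\tilde Y\times X$. This makes unnecessary the integrability theory of \cite[\S3]{GM}, namely the variation formula for parallel transport, the stabilization result, the inductive solution of a system of differential equations, and the patching of local gauges. The proof of Theorem \ref{t:main} occupies Sections \ref{s2}, \ref{s3} and \ref{s4.1}. The rest of the paper contains the complements and counterexamples.

\section{Instantons over Product Manifolds}\label{s2}

In this section we show that, on an $\alpha$-null bundle, the form $\alpha$ can be deleted from the instanton equation and from its linearization.

Write $\omega^{s,t}$ for the part of a form $\omega$ of degree $s$ along $Y$ and $t$ along $X$, and put $\theta_0=\vol_Y\wedge\beta$. Since $\theta_0\wedge\omega=\theta_0\wedge\omega^{0,2}$ for a $2$-form $\omega$, we have
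\[
(1+\Q_{\theta_0})\omega=\omega^{2,0}+\omega^{1,1}+(1+\Q_\beta)\omega^{0,2}.
\]
Thus $1+\Q_{\theta_0}$, like $1+\Q_\theta$, is positive semidefinite. Its kernel is given by
\begin{equation}\label{e:split}
\omega^{2,0}=0,\qquad\omega^{1,1}=0,\qquad(1+\Q_\beta)\omega^{0,2}=0.
\end{equation}

\begin{lem}\label{l:energy}
Let $A$ be a connection on an $\alpha$-null bundle $P$.
\begin{enumerate}
\item[\textup{(a)}] $A$ is a $\theta$-instanton if and only if $F_A$ satisfies \eqref{e:split}.
\item[\textup{(b)}] If $A$ is a $\theta$-instanton and $a\in\Omega^1(M,\g_P)$, then $(1+\Q_\theta)d_Aa=0$ if and only if $d_Aa$ satisfies \eqref{e:split}.
\end{enumerate}
\end{lem}

\begin{proof}
Give the adjoint bundle $\g_P$ the metric $-\tr(\xi\xi')$. For $\eta\in\{\theta,\theta_0\}$, consider the quadratic form
\[
q_\eta(\omega)=\big\langle(1+\Q_\eta)\omega,\omega\big\rangle_{L^2}=\|\omega\|_{L^2}^2-\int_M\tr(\omega\wedge\omega)\wedge\eta
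\]
on $\Omega^2(M,\g_P)$. By semidefiniteness, $q_\eta(\omega)=0$ if and only if $(1+\Q_\eta)\omega=0$. For every connection $A'$ on $P$, Chern--Weil theory gives
\begin{equation}\label{e:CW}
q_{\theta_0}(F_{A'})-q_\theta(F_{A'})=\int_M\tr(F_{A'}\wedge F_{A'})\wedge\alpha=8\pi^2\langle c_2(P)\smile[\alpha],[M]\rangle=0.
\end{equation}
This proves (a). If $A$ is a $\theta$-instanton, both operators $1+\Q_\eta$ therefore annihilate $F_A$, and so
\[
q_\eta(F_{A+ta})=t^2\,q_\eta(d_Aa+t\,a\wedge a).
\]
Take $A'=A+ta$ in \eqref{e:CW}, divide by $t^2$, and let $t\to0$. We get $q_{\theta_0}(d_Aa)=q_\theta(d_Aa)$, which proves (b).
\end{proof}

\section{Curvature and Monodromy}\label{s3}

In this section we classify the connections whose curvature has type $(0,2)$. We regard $\tilde Y$ as the space of homotopy classes of paths starting at $y_0$, so that $\gamma y$ is the loop $\gamma$ followed by the path $y$.

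\begin{prop}\label{p:gauge}
Let $A$ be a connection on $P$ with $F_A^{2,0}=0$ and $F_A^{1,1}=0$, and let $B=A|_{P_X}$. For $\gamma\in\Gamma$, let $\rho(\gamma)^{-1}\in\G_X$ be parallel transport around the loops $\gamma\times\{x\}$, $x\in X$. Then $\rho$ is a homomorphism $\Gamma\to\Stab(B)$, and $(P,A)\cong(P_\rho,B_\rho)$.
\end{prop}

\begin{proof}
Since $F^{2,0}_A=0$, the connection $A$ is flat on each slice $Y\times\{x\}$. Parallel transport within these slices thus depends only on homotopy classes of paths. It defines the homomorphism $\rho$, and also a smooth bundle map
\[
\Phi:\tilde Y\times P_X\longrightarrow P,
\]
which sends $(y,p)$, for $p$ over $x$, to the transport of $p$ along the path $y\times\{x\}$.

The sets $\tilde Y\times\{p\}$ are horizontal for $\Phi^*A$. Hence $\Phi^*A$ has no components along $\tilde Y$; it is a family $B(y)$ of connections on $P_X$, equal to $B$ at the constant path. In local coordinates on $\tilde Y$,
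\[
0=F^{1,1}_{\Phi^*A}=\sum_idy_i\wedge\frac{\partial B(y)}{\partial y_i}.
\]
So the family is constant, and $\Phi^*A$ is the pull-back of $B$.

By construction $\Phi(\gamma y,\rho(\gamma)p)=\Phi(y,p)$. Hence $\Phi^*A$ is invariant under the action \eqref{e:twist}, which means that $\rho(\gamma)\in\Stab(B)$, and $\Phi$ descends to the required isomorphism.
\end{proof}

\begin{lem}\label{l:iso}
The isomorphisms $(P_\rho,B_\rho)\to(P_{\rho'},B'_{\rho'})$ correspond to the elements $g\in\G_X$ with $g\cdot B=B'$ and $g\rho g^{-1}=\rho'$. In particular, $\Stab(B_\rho)$ is the centralizer of $\rho(\Gamma)$ in $\Stab(B)$.
\end{lem}

\begin{proof}
Lifted to $\tilde Y\times X$, a bundle isomorphism $P_\rho\to P_{\rho'}$ is a smooth family $u:\tilde Y\to\G_X$ with
\begin{equation}\label{e:equiv}
u(\gamma y)=\rho'(\gamma)\,u(y)\,\rho(\gamma)^{-1}.
\end{equation}
Compare components along $\tilde Y$ and along $X$. The family carries the pull-back of $B$ to that of $B'$ exactly when it is a constant $g$ with $g\cdot B=B'$. In that case \eqref{e:equiv} reads $g\rho g^{-1}=\rho'$.
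\end{proof}

\section{Dimension Reduction}\label{s4}

We now prove Theorems \ref{t:main} and \ref{t:all}. The bundle $P$ is $\alpha$-null throughout this section. Lemma \ref{l:energy}(a) and Proposition \ref{p:gauge} show that the $\theta$-instantons on $P$ are, up to isomorphism, exactly the connections $B_\rho$ with $(B,\rho)\in\mathcal R_P$. The class $[B_\rho]\in\M_\theta(M,P)$ is canonical, because two identifications $P_\rho\cong P$ differ by a gauge transformation. By Lemma \ref{l:iso} we obtain a bijection
\begin{equation}\label{e:bij}
\mathcal R_P/\G_X\longrightarrow\M_\theta(M,P),\qquad[B,\rho]\longmapsto[B_\rho].
\end{equation}
Its inverse is given by restriction to $P_X$ and parallel transport around fixed loops. Both depend continuously on the connection, so the inverse is continuous.

\subsection{Irreducible Instantons}\label{s4.1}

We treat the topology first and the Zariski tangent spaces second.

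\begin{proof}[Proof of Theorem \ref{t:main} (Part I)]
If $B$ is irreducible, a homomorphism $\Gamma\to\Stab(B)$ is an element of the finite group $H^1(Y;\Z/r)$, and it is fixed by conjugation. So \eqref{e:bij} restricts to the map $\Theta$, which is therefore a bijection with continuous inverse. For fixed $\zeta$, the map $B\mapsto B_\zeta$ is affine and continuous, its linear part being pull-back of $1$-forms. Hence $\Theta$ is a homeomorphism.

If $\rho$ takes values in $\Z/r$, Lemma \ref{l:iso} gives $\Stab(B_\rho)=\Stab(B)$. Thus $\M^\circ_\theta(M,P)$ is the subset of $\M^*_\theta(M,P)$ on which $\rho$ takes values in $\Z/r$, and this is a closed condition. The subset is also open, since irreducibility of $B$ is an open condition.
\end{proof}

The Hodge decomposition $\Omega^1(M,\g_P)=\im d_A\oplus\ker d_A^*$ identifies the Zariski tangent space at $[A]$ with
\[
\HH_A=\{a\in\Omega^1(M,\g_P):(1+\Q_\theta)d_Aa=0,\ d_A^*a=0\}.
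\]
Define $\HH_B$ on $X$ in the same way, using $\beta$. Write $d_A=d_Y+d_X$ for the decomposition into parts of bidegree $(1,0)$ and $(0,1)$.

\begin{lem}\label{l:tangent}
Let $A=B_\rho$ with $(B,\rho)\in\mathcal R_P$. Then $\HH_A$ is the direct sum of the harmonic $1$-forms on $Y$ with values in $\mathfrak s_\rho$ and the pull-backs of the $\rho(\Gamma)$-invariant elements of $\HH_B$.
\end{lem}

\begin{proof}
Write $a=\sigma+b$, with $\sigma$ of type $(1,0)$ and $b$ of type $(0,1)$. By Lemma \ref{l:energy}(b), $a\in\HH_A$ if and only if
\begin{equation}\label{e:lin}
d_Y\sigma=0,\qquad d_Yb=-d_X\sigma,\qquad(1+\Q_\beta)d_Xb=0,\qquad d_X^*b=-d_Y^*\sigma.
\end{equation}
On $\tilde Y\times X$, the operator $d_Y$ is the ordinary derivative in $y$, while $B$ and the metric of $X$ are independent of $y$. Hence $d_X^*d_Y=-d_Yd_X^*$. For a solution of \eqref{e:lin}, integration by parts over $M$ gives
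\[
\|d_X\sigma\|^2=-\langle d_Yb,d_X\sigma\rangle=\langle d_X^*b,d_Y^*\sigma\rangle=-\|d_Y^*\sigma\|^2,
\]
so both $d_X\sigma$ and $d_Y^*\sigma$ vanish. The system \eqref{e:lin} is therefore equivalent to
\[
d_X\sigma=0,\quad d_Y\sigma=0,\quad d_Y^*\sigma=0\qquad\text{and}\qquad d_Yb=0,\quad(1+\Q_\beta)d_Xb=0,\quad d_X^*b=0.
\]
Since $\mathfrak s$ is the space of $B$-parallel sections of $\g_{P_X}$, the first three equations say that $\sigma$ is a harmonic $1$-form with values in $\mathfrak s_\rho$. The last three say that the lift of $b$ to $\tilde Y\times X$ is pulled back from an element of $\HH_B$. Such a pull-back descends to $M$ exactly when that element is $\rho(\Gamma)$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (Part II)]
Let $A=B_\zeta$ with $B$ irreducible. Then $\mathfrak s=0$, and $\zeta$ acts trivially on $\g_{P_X}$. By Lemma \ref{l:tangent}, pull-back is an isomorphism $\HH_B\to\HH_A$. This map is the differential of $\Theta$, so $\Theta$ is an isomorphism.

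If (T) and (I) hold, then $\Theta$ is the map \eqref{e:GM}. Conversely, suppose that \eqref{e:GM} is well defined and onto, with non-empty target. Then $\N^*_\beta(X,P_X)\neq\varnothing$, so well-definedness gives (T). Surjectivity gives (I), because $B_\zeta$ restricts to $B$.
\end{proof}

\begin{rem}
Each $P_\zeta$ is $\alpha$-null, since the curvature $F$ of any $B_\zeta$ has type $(0,2)$ and so $\tr(F\wedge F)\wedge\alpha=0$. Theorem \ref{t:main} therefore identifies the entire left side of \eqref{e:GM} with the disjoint union of the spaces $\M^\circ_\theta(M,P')$, where $P'$ runs over the isomorphism types of the bundles $P_\zeta$.
\end{rem}

\subsection{Arbitrary Stabilizers}

The only new point in the general case is that $\rho$ can vary continuously. Let $E_X$ be the rank $r$ Hermitian bundle associated to $P_X$. We view elements of $\G_X$ as endomorphisms of $E_X$.

\begin{proof}[Proof of Theorem \ref{t:all}]
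The stabilizer is given by Lemma \ref{l:iso}, and the tangent space by Lemma \ref{l:tangent} and the Hodge theorem. It remains to show that \eqref{e:bij} is continuous. As $\mathcal R_P$ is metrizable, it suffices to consider a convergent sequence $(B_k,\rho_k)\to(B,\rho)$.

Choose $\chi\in C^\infty_c(\tilde Y)$ with $\sum_\gamma\chi(\gamma^{-1}y)=1$, and put
\[
h_k(y)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}y)\,\rho_k(\gamma)\rho(\gamma)^{-1}.
\]
The sum is locally finite. It satisfies \eqref{e:equiv} with $\rho'=\rho_k$, and $h_k\to1$ in $C^\infty$ on compact subsets of $\tilde Y\times X$. Since $M$ is compact, $h_k$ is invertible everywhere for large $k$. The unitary part $v_k=h_k(h_k^*h_k)^{-1/2}$ also satisfies \eqref{e:equiv}, and its determinant is $\Gamma$-invariant and tends to $1$. Using the principal root, $u_k=(\det v_k)^{-1/r}v_k$ thus defines an isomorphism $P_\rho\to P_{\rho_k}$ for large $k$. Since $u_k\to1$ on compact sets, $u_k^*(B_k)_{\rho_k}\to B_\rho$ in $C^\infty$.
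\end{proof}

\section{Examples}\label{s5}

In this section we examine the conditions (T) and (I). We begin with a criterion for the latter.

\begin{lem}\label{l:I}
Let $P$ be $\alpha$-null. Then \textup{(I)} holds if $\Gamma$ is abelian, or if $P_X$ carries no reducible $\beta$-instanton.
\end{lem}

\begin{proof}
Let $B_\rho$ be an irreducible $\theta$-instanton. In the second case $B$ is irreducible by assumption. In the first, Lemma \ref{l:iso} gives $\rho(\Gamma)\subseteq\Stab(B_\rho)=\Z/r$, and then $\Stab(B)=\Stab(B_\rho)$.
\end{proof}

\subsection{Two Counterexamples}

In both examples $X$ is the round $S^4$, $r=2$, and $\theta=\vol_Y$. Thus $\beta=1$ and $\alpha=0$. The form $\theta$ satisfies the standing assumptions, and every bundle is $\alpha$-null.

\begin{exm}[Failure of (I)]\label{x:I}
Let $Y$ be a surface of genus two and let $P$ be trivial. The group $\Gamma$ surjects onto a free group of rank two, so it has an irreducible representation in $SU(2)$. Every $SU(2)$-bundle over $Y$ is trivial, so this representation gives an irreducible flat connection on $P$. Hence $\M^*_\theta(M,P)\neq\varnothing$. On the other hand, an anti-self-dual connection on the trivial bundle over $S^4$ is flat, hence trivial. So $\N^*_\beta(X,P_X)=\varnothing$, and the left side of \eqref{e:GM} is empty.
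\end{exm}

\begin{exm}[Failure of (T)]\label{x:T}
Let $Y=\mathbb{RP}^5$, and let $P$ be pulled back from the bundle over $S^4$ with $c_2=1$. Let $\zeta$ be the non-trivial element of $H^1(Y;\Z/2)$. Over $Y\times\{x\}$, the vector bundle associated to $P_\zeta$ is $L\oplus L$, where $L$ is the complexified tautological line bundle. Its second Chern class $c_1(L)^2$ generates $H^4(\mathbb{RP}^5;\Z)=\Z/2$, whereas $P$ is trivial over this slice. Thus $H_P$ has one element.

By Lemma \ref{l:I} and Theorem \ref{t:main}, $\M^*_\theta(M,P)$ is homeomorphic to the moduli space of charge one instantons on $S^4$, which is an open $5$-ball \cite{AHS78}. The left side of \eqref{e:GM} consists of two such balls.
\end{exm}

\subsection{Hyperk\"ahler Fibres over Tori}

When $Y$ is a torus, (T) depends on whether the center lies in the identity component of $\G_X$. The parity obstruction used below is well known. It is a form of Witten's $SU(2)$ anomaly \cite{W82}; see also \cite{AMR95} on the topology of the gauge group.

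\begin{proof}[Proof of Proposition \ref{p:torus}]
Write $Y=\R^m/\Z^m$. Condition (I) holds by Lemma \ref{l:I}, so $H_P\neq\varnothing$ by Theorem \ref{t:main}. We must therefore decide whether every $P_\zeta$ is isomorphic to the pull-back of $P_X$. By \eqref{e:equiv}, such an isomorphism is a smooth map
\begin{equation}\label{e:torus}
u:\R^m\longrightarrow\G_X,\qquad u(y+\gamma)=\zeta(\gamma)u(y)\quad\text{for all }\gamma\in\Z^m.
\end{equation}

Suppose first that $r\geq3$ or that $c_2(P_X)$ is even. We claim that $E_X=L\oplus L^\perp$ for some line bundle $L$. If $r\geq3$, a generic section of $E_X$ has no zeros. If $r=2$, the intersection form of $X$ has a hyperbolic summand, so there is a line bundle $L$ with $c_1(L)^2=-c_2(P_X)$. Then $E_X\cong L\oplus L^{-1}$, because $c_2$ classifies $SU(2)$-bundles over $X$. This proves the claim. Extend $\zeta$ to a smooth character $f:\R^m\to U(1)$. The map $u$ acting by $f^{1-r}$ on $L$ and by $f$ on $L^\perp$ satisfies \eqref{e:torus}.

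Now suppose that $r=2$ and $c_2(P_X)$ is odd. A solution of \eqref{e:torus} with $\zeta$ non-trivial would give a path from $1$ to $-1$ in $\G_X$. The manifold $X$ is spin, and both $E_X$ and the spinor bundles are quaternionic. The coupled Dirac operators $D_B$ are therefore real, and by the index theorem their index is congruent to $c_2(P_X)$ modulo $2$. Their real determinant lines form a $\G_X$-equivariant line bundle over the affine space of connections. This line bundle is orientable, and the identity component of $\G_X$ preserves its orientation. But $-1$ fixes every $B$ and acts on $\det D_B$ by $(-1)^{\operatorname{ind}D_B}=-1$. So no such path exists, and (T) fails.
\end{proof}

The exceptional case does occur. By Taubes \cite{T84}, a closed oriented Riemannian $4$-manifold carries irreducible anti-self-dual $SU(2)$-connections for every sufficiently large $c_2$. By Theorem \ref{t:main}, their pull-backs are irreducible $\theta$-instantons.

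\end{document}
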